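\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
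\newcommand{\nn}{\mathfrak n}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

\title{A short proof that commutative perfect rings are quotients of
almost perfect domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang has shown that a nonzero commutative perfect ring with $r$ maximal
ideals is a quotient of a one-dimensional almost perfect domain of
characteristic zero with $r$ maximal ideals. In this paper we give a
short proof of his theorem. We first write the ring as an image of a
perfect ring $A/tA$, where $A$ is torsion-free over $\ZZ$ and $t$ is a
nonzerodivisor. The translates $a+tY_a$ of the elements of $A$ by
independent variables then generate a field, and a single intersection
with this field gives the domain. The argument needs no coefficient
fields, no approximation of valuations and no normal forms. It also
gives a domain of the least possible cardinality, and a version for
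algebras over a field.
\end{abstract}

\section{Introduction}

Rings in this paper are commutative and have an identity, which is
preserved by homomorphisms and shared by subrings. Local and semilocal
rings need not be Noetherian.

Bass \cite{Bass} called a ring perfect when all of its modules have
projective covers. His characterization of these rings shows that the
commutative ones are the finite products of local rings whose maximal
ideals are $T$-nilpotent; a textbook treatment is \cite[\S28]{AF}.

A domain is almost perfect when its quotients by nonzero proper ideals
are perfect. Local domains of this kind appear in work of Smith
\cite{Smith}. The general notion is due to Bazzoni and Salce, who were
led to it by the existence problem for strongly flat covers
\cite{BS02,BS03}. Salce asked which perfect rings occur in the
definition (see \cite{Salce} and \cite[Question~1]{Zhang}):
\begin{center}
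\textbf{Question.} Does every commutative perfect ring arise as a
quotient\\ of an almost perfect domain?
\end{center}

Zhang \cite{Zhang} recently gave a positive answer. His proof, the only
earlier one known to us, embeds coefficient rings for the local factors
in one field carrying several independent valuations. It then adjoins
roots of generic equations and a family of divided monomials. Its
hardest step is a normal-form theorem, which shows that these
adjunctions do not destroy the map onto the given ring. Our purpose is to
prove the same result \cite[Theorem~1.1]{Zhang} without these steps.

\begin{theorem}[Zhang]\label{thm:main}
Let $B\ne0$ be a perfect ring with exactly $r$ maximal ideals. Then
\[
B\cong D/I,
\]
where $D$ is a one-dimensional almost perfect domain of characteristic
zero with exactly $r$ maximal ideals, and $I$ is a nonzero proper ideal
of $D$. Moreover, $D$ and $I$ can be chosen so that $I\cap\Jac(D)$
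contains an element $g\ne0$ with $D/gD$ perfect.
\end{theorem}

The proof has two steps. In the first, we construct a ring $A$ and a
nonzerodivisor $t\in A$ such that $A/tA$ is perfect and maps onto $B$,
and such that every nonzero integer divides a power of $t$. The ring $A$
may have nilpotents and idempotents, and we make no attempt to remove
them.

In the second step we take a variable $Y_a$ for each $a\in A$ and form a
localization $S$ of $A[Y_a\mid a\in A]$. Every nonzero integer
polynomial in the elements $a+tY_a$ is a unit of $S[1/t]$. These
elements therefore generate a subfield $K$ of $S[1/t]$, and we put
\[
D=K\cap(A+tS).
\]
This ring is a domain because it lies in $K$. It maps to $B$ because it
lies in $A+tS$, and the map is onto because $a+tY_a\in D$. Thus the map
to $B$ exists from the start, and no relations have to be computed.

Several ingredients have earlier sources. From \cite[Sections~5, 7
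and~8]{Zhang} we take the idea of keeping only the monomial relations in
the radical of $B$, and of using the monomial generators to absorb the
errors in lifted equations. We combine it with the standard transfinite
construction of flat local algebras with larger residue field
\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Intersecting a field with a
larger ring is a classical source of domains, surveyed in \cite{HRW}.
The choice of transcendental elements in prescribed cosets is familiar
from the work of Lech \cite{Lech} and Heitmann \cite{Heitmann} on
completions. Closest to our second step is the paper of Zhang and Qi
\cite{ZQ} on von Neumann regular rings. They also use one variable for
each ring element, translate it by that element, and single out the
variable indexed by $0$. Their translations define valuations whose
residue fields are those of the given ring. Ours are scaled by $t$ and
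take place over the nonreduced ring $A$ itself, which is how the radical
of $B$ is retained.

Section~2 collects the facts on perfect rings that we need. The ring $A$
is constructed, one local factor at a time, in Section~3, and the field
$K$ in Section~4. Theorem~\ref{thm:main} is proved in Section~5.
Section~6 gives two examples and two consequences. Apart from textbook
commutative algebra, the only result used without proof is Bass's
theorem.

\section{Perfect rings and their quotients}

It is convenient to define $T$-nilpotence for subsets rather than ideals.

\begin{definition}
A subset $E$ of a ring $R$ is \emph{$T$-nilpotent} if, whenever
$e_1,e_2,\ldots\in E$, one has $e_1\cdots e_m=0$ for some $m$.
\end{definition}

Constant sequences show that the elements of such a set are nilpotent,
so $ER$ is a nil ideal. The image of $E$ under a ring homomorphism is
again $T$-nilpotent.

The next statement is the commutative case of part of
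\cite[Theorem~P]{Bass}; see also \cite[Theorem~28.4]{AF}.

\begin{theorem}[Bass]\label{thm:bass}
Each of the following is equivalent to the perfectness of a ring $R$:
\begin{enumerate}[(i)]
\item $R$ is a product of finitely many local rings, each having a
$T$-nilpotent maximal ideal;
\item $R$ is semilocal, and every nonzero $R$-module has a simple
submodule.
\end{enumerate}
\end{theorem}

By (i), perfectness passes to quotients and to finite products, and
every prime ideal of a perfect ring is maximal. The two statements below
are variants of \cite[Lemmas~2.3 and~2.4, Proposition~2.5]{Zhang}.

\begin{lemma}\label{lem:T}
If $E$ is a $T$-nilpotent subset of $R$ and $R/ER$ is perfect, then $R$
is perfect.
\end{lemma}
\begin{proof}
The ideal $ER$ is nil, so $R$ is semilocal. Let $M$ be a nonzero
$R$-module. Some nonzero $y\in M$ satisfies $Ey=0$. Otherwise, starting
from any nonzero $z\in M$, we could successively choose
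$e_1,e_2,\ldots\in E$ with $e_m\cdots e_1z\ne0$ for all $m$. Now $Ry$ is
a nonzero module over $R/ER$, so it has a simple submodule. Apply
Theorem~\ref{thm:bass}(ii).
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $J$ be a nonzero proper ideal of a domain $D$. Assume that $D/J$ is
perfect and that every nonzero ideal of $D$ contains a power of $J$.
Then $D$ is almost perfect, $\dim D=1$, and $J\subseteq\Jac(D)$.
\end{proposition}
\begin{proof}
Each $D/J^m$ is perfect, by Lemma~\ref{lem:T} with $E=J/J^m$. Every
quotient of $D$ by a nonzero ideal is a quotient of one of these rings,
so $D$ is almost perfect. A nonzero prime of $D$ contains $J$, and is
therefore maximal. Since $D$ is not a field, it has dimension one, and
its maximal ideals are nonzero and so contain $J$.
\end{proof}

\section{Lifting to characteristic zero}

In this section $(B,\mm)$ is a local perfect ring.

\begin{definition}\label{def:lift}
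A \emph{lift} of $B$ consists of a local ring $(A,\nn)$, a surjective
homomorphism $\varphi:A\to B$, an element $\pi\in A$ and a $T$-nilpotent
subset $E\subseteq A$ such that
\begin{enumerate}[(a)]
\item $\pi$ is a nonzerodivisor and $\nn=\pi A+EA$;
\item every nonzero integer divides a power of $\pi$ in $A$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:lift}
Every local perfect ring has a lift.
\end{proposition}
\begin{proof}
If $B/\mm$ has characteristic $p>0$, let $V=\ZZ_{(p)}$ and $\pi=p$. If it
has characteristic zero, then $B$ is a $\QQ$-algebra; let $\pi$ be a
variable, let $V=\QQ[\pi]_{(\pi)}$, and send $\pi$ to $0\in B$. In both
cases we have a local homomorphism $V\to B$, the maximal ideal of $V$ is
$\pi V$, and (b) holds in $V$ and hence in every $V$-algebra.

Let $C$ be the algebra over $V$ of the multiplicative monoid
$\{1\}\cup\mm$, with the zero of the monoid identified with $0$.
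Explicitly,
\[
C=V\oplus\bigoplus_{0\ne m\in\mm}Ve_m,\qquad
e_me_{m'}=e_{mm'},\qquad e_0=0.
\]
The set $E=\{e_m\mid m\in\mm\}$ is $T$-nilpotent because $\mm$ is. We
make $B$ a $C$-algebra by $e_m\mapsto m$.

Call a $C$-algebra $A$, equipped with a $C$-algebra homomorphism
$\varphi:A\to B$, \emph{admissible} if $A$ is local and satisfies (a).
Such a $\varphi$ is automatically local. The algebra $C$ is admissible,
since it is free over $V$, the ideal $EC$ is nil, and $C/EC=V$. It
remains to find an admissible algebra for which $\varphi$ is onto.

Let $(A,\nn)$ be admissible and let $b\in B$. We construct an admissible
$A$-algebra $A'$ whose map to $B$ extends $\varphi$ and has $b$ in its
image. Regard $\kappa=A/\nn$ as a subfield of $B/\mm$, and let $\bar b$
be the residue of $b$. Extend $\varphi$ to $A[X]$ by $X\mapsto b$.

If $\bar b$ is transcendental over $\kappa$, then $\varphi$ sends each
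polynomial outside $\nn[X]$ to a unit. We take $A'=A[X]_{\nn[X]}$.

If $\bar b$ is algebraic over $\kappa$, lift its minimal polynomial to a
monic $f\in A[X]$. Then $m=\varphi(f)$ lies in $\mm$, and
$\varphi(f-e_m)=0$. We take
\[
A'=A[X]/(f-e_m).
\]
This is a finite free $A$-algebra, so all its maximal ideals contain
$\nn A'$. Since $e_m\in\nn$, the quotient $A'/\nn A'\cong\kappa(\bar b)$
is a field.

In both cases $A'$ is flat over $A$ and is local with maximal ideal
$\nn A'$. Hence $A'$ is admissible.

A direct limit $A$ of admissible algebras, along maps over $C$ that are
compatible with the maps to $B$, is admissible. Indeed, $\pi$ remains a
nonzerodivisor because direct limits are exact. The ideal $\pi A+EA$ is
proper because it maps into $\mm$, and an element outside this ideal is
already a unit at some stage.

Now well-order $B$. Start from $C$, apply the construction to each
$b\in B$ in turn, and take direct limits at limit stages. The result is
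an admissible algebra that maps onto $B$.
\end{proof}

\section{Independent translates}

For a local ring $(A,\nn)$ and a family $Y$ of variables, write
$A(Y)=A[Y]_{\nn[Y]}$. This is a flat local $A$-algebra, hence a
faithfully flat one. The variables are units in it.

\begin{lemma}\label{lem:unit}
Let $(A,\nn)$, $\pi$ and $E$ be as in Definition~\ref{def:lift}. If some
coefficient of $F\in A[Y]$ divides a power of $\pi$, then $F$ is a unit
of $A(Y)[1/\pi]$.
\end{lemma}
\begin{proof}
Let $N$ be the nil ideal $EA$, and let $c$ be a coefficient of $F$ that
divides $\pi^k$. Then $c\notin\pi^{k+1}A+N$. Otherwise
$\pi^k(1-\pi a)\in N$ for some $a\in A$, and the nonzerodivisor $\pi$
would be nilpotent. So there is a largest $j\ge0$ such that all
coefficients of $F$ lie in $\pi^jA+N$. Write
\[
F=\pi^jG+H,\qquad G\in A[Y],\quad H\in N[Y].
\]
Since $\nn=\pi A+N$ and $j$ is maximal, $G\notin\nn[Y]$. Thus $\pi^jG$
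is a unit of $A(Y)[1/\pi]$, while $H$ is nilpotent.
\end{proof}

We now fix a nonzero perfect ring $B=B_1\times\cdots\times B_r$ with
local factors $B_i$, and a lift $(A_i,\varphi_i,\pi_i,E_i)$ of each
$B_i$. The nonunits $\varphi_i(\pi_i)$ are nilpotent, so we can choose
$n\ge1$ with $\varphi_i(\pi_i^n)=0$ for all $i$. Put
\[
A=A_1\times\cdots\times A_r,\qquad t=(\pi_1^n,\ldots,\pi_r^n).
\]
The maps $\varphi_i$ induce a surjection $A/tA\to B$.

Take variables $Y=(Y_a)_{a\in A}$, and put
\[
S=A_1(Y)\times\cdots\times A_r(Y).
\]
This is an algebra over $A[Y]=\prod_iA_i[Y]$, and it is faithfully flat
over $A$. Hence $t$ is a nonzerodivisor of $S$, and
\begin{equation}\label{eq:flat}
A\subseteq S\subseteq S[1/t]=\prod_{i=1}^rA_i(Y)[1/\pi_i],
\qquad A\cap tS=tA.
\end{equation}

\begin{proposition}\label{prop:field}
The ring $S[1/t]$ has a subfield $K\cong\QQ(X_a\mid a\in A)$ in which
the variable $X_a$ corresponds to
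\[
x_a=a+tY_a.
\]
\end{proposition}
\begin{proof}
Let $f\in\ZZ[X_a\mid a\in A]$ be nonzero of total degree $d$, and let
$cX^\mu$ be a nonzero term of $f$ of degree $d$. The coefficient of
$Y^\mu$ in $f(x)\in A[Y]$ is $ct^d$. Its $i$-th component $c\pi_i^{nd}$
divides a power of $\pi_i$, by Definition~\ref{def:lift}(b). Applying
Lemma~\ref{lem:unit} to each component, we see that $f(x)$ is a unit of
$S[1/t]$. The substitution $X_a\mapsto x_a$ therefore extends to the
field $\QQ(X_a\mid a\in A)$. The extension is injective because
$S[1/t]\ne0$.
\end{proof}

\section{The domain and the realization theorem}

Keep the notation of Section~4. Inside $S[1/t]$, define
\begin{equation}\label{eq:D}
D=K\cap(A+tS),\qquad J=K\cap tS,\qquad g=x_0=tY_0.
\end{equation}
Since $A+tS$ is a ring and $tS$ is an ideal of it, $D$ is a subring of
$K$ and $J$ is an ideal of $D$. In particular, $D$ is a domain of
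characteristic zero. We have $0\ne g\in J$, and $gS=tS$ because $Y_0$ is
a unit of $S$.

\begin{lemma}\label{lem:D}
The following statements hold.
\begin{enumerate}[(a)]
\item $D/J\cong A/tA$, and this ring is perfect with exactly $r$ maximal
ideals.
\item $J^2=gJ$.
\item Every nonzero element of $D$ divides a power of $g$ in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:flat}, $(A+tS)/tS\cong A/tA$. The resulting map
$D\to A/tA$ has kernel $J$. It is onto, since it sends $x_a\in D$ to
$a+tA$.

The ring $A/tA$ is the product of the $r$ local rings $A_i/\pi_i^nA_i$.
The maximal ideal of the $i$-th one is generated by the image of
$E_i\cup\{\pi_i\}$. This image is $T$-nilpotent, because a sequence in
$E_i\cup\{\pi_i\}$ either has at least $n$ terms equal to $\pi_i$ or has
a tail in $E_i$. As fields are perfect rings, Lemma~\ref{lem:T} shows
that each factor is perfect.

(b) If $y,z\in J$, then $yz\in t^2S=gtS$, so $yz/g\in K\cap tS=J$. Thus
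$J^2\subseteq gJ$, and the other inclusion holds because $g\in J$.

(c) Let $0\ne y\in D$. Then $y^{-1}\in K\subseteq S[1/t]$, so
$g^my^{-1}\in K\cap tS\subseteq D$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D$, $J$ and $g$ as in \eqref{eq:D}. By Lemma~\ref{lem:D}(c), any
nonzero ideal of $D$ contains some $g^m$. By (b), it then contains
$J^{2m}$. By (a), $J$ is proper and $D/J$ is perfect.
Proposition~\ref{prop:criterion} now shows that $D$ is a one-dimensional
almost perfect domain with $J\subseteq\Jac(D)$. Consequently
$|\Max(D)|=|\Max(D/J)|=r$.

Let $I$ be the kernel of the surjection $D\to A/tA\to B$. Then
$D/I\cong B$, and $I$ is proper because $B\ne0$. Finally,
$0\ne g\in J\subseteq I\cap\Jac(D)$, and $D/gD$ is perfect because $D$
is almost perfect.
\end{proof}

\section{Examples and consequences}

Sections~4 and~5 apply to any choice of lifts. The first example uses an
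obvious lift. The second illustrates the algebraic step in
Proposition~\ref{prop:lift}.

\begin{example}
For $B=\ZZ/p^n\ZZ$ we may take $A=\ZZ_{(p)}$, $\pi=p$, $E=\{0\}$ and
$t=p^n$. Then $S=\ZZ[Y]_{(p)}$ is a discrete valuation ring, and
$K=\QQ(Y)$ is all of $S[1/t]$. The construction gives
$D=\ZZ_{(p)}+p^nS$ and $I=p^nS$.
\end{example}

\begin{example}
Let $B=\FF_p(u)[Z]/\bigl((Z^p-u)^2\bigr)$, let $z$ be the class of $Z$,
and put $m=z^p-u\ne0$. The residue $\bar z$ is a $p$-th root of $u$, but
every preimage of $\bar z$ in $B$ has $p$-th power $u+m$. So the
equation $X^p=u$ cannot be solved in $B$. In the proof of
Proposition~\ref{prop:lift}, suppose that we treat $u$ first, obtaining
a preimage $\tilde u$, and then treat $z$. The second step adjoins a root
of $X^p-\tilde u-e_m$, and this root can be sent to $z$. This is why
inseparable residue extensions need no separate treatment.
\end{example}

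The proof also determines the fraction field and the size of $D$.

\begin{corollary}
In Theorem~\ref{thm:main} one can arrange that $\Frac(D)=D[1/g]$ is a
purely transcendental extension of $\QQ$ and that
$|D|=\max\{\aleph_0,|B|\}$.
\end{corollary}
\begin{proof}
Since $D$ contains every $x_a$, its fraction field is $K$, and
$K=D[1/g]$ by Lemma~\ref{lem:D}(c). Put $\lambda=\max\{\aleph_0,|B|\}$.
In the proof of Proposition~\ref{prop:lift}, the algebra $C$ has at most
$\lambda$ elements. There are at most $\lambda$ successor steps, and none
of them increases the cardinality. Thus $|A|\le\lambda$, and so
$|D|\le|K|\le\lambda$. Conversely, $D$ is infinite and maps onto $B$.
\end{proof}

If $B$ contains a field and we allow $D$ to have the characteristic of
that field, then the recursion in Section~3 can be omitted.

\begin{corollary}
Let $B$ be a nonzero perfect ring that is an algebra over a field $k$.
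Then $B\cong D/I$ as $k$-algebras, where $D$ is a one-dimensional almost
perfect domain containing $k$, the ideal $I$ lies in $\Jac(D)$, and
$I^2=gI$ for some nonzero $g\in I$.
\end{corollary}
\begin{proof}
For each local factor $(B_i,\mm_i)$ of $B$, let $\pi_i$ be a variable.
Put $A_i=B_i[\pi_i]_{(\mm_i,\pi_i)}$ and $E_i=\mm_i$, and let
$\varphi_i$ be evaluation at $\pi_i=0$. Condition (a) of
Definition~\ref{def:lift} holds, and (b) holds with nonzero elements of
$k$ in place of nonzero integers. Condition (b) was used only in
Proposition~\ref{prop:field}, whose proof now gives a subfield
$K\cong k(X_a\mid a\in A)$ of $S[1/t]$ containing $k$. Take $n=1$, so
that $A/tA=B$. The arguments of Section~5 apply to this field and give
$I=J$. Both $K$ and $A$ contain $k$, so $k\subseteq D$ and the map
$D\to B$ is $k$-linear.
\end{proof}

\end{document}
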